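# The sharp vortex-free radius for rotating attractive condensates in anisotropic harmonic traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo proved that the ground state of a rotating attractive Bose–Einstein condensate in an anisotropic harmonic trap has no vortices for $|x|\le C(a^*-a)^{-1/12}$ as the coupling $a$ approaches the collapse threshold $a^*$. We raise the exponent to $1/4$ for every admissible rotation speed, extend his expansion of the ground state to all orders, and show that its maximum is exactly at the origin. We also prove that $1/4$ cannot be improved. For slow rotation, vortices exist, and we determine the order of their distance from the origin in both the coupling and the speed.

## 1. Introduction

Let $0<\Lambda<1$, $0<\Omega<2\Lambda$, $V(x)=x_1^2+\Lambda^2x_2^2$, $x^\perp=(-x_2,x_1)$, and
$$H=-\Delta+V+i\Omega\,x^\perp\cdot\nabla .$$
Let $w$ be the positive radial $H^1(\mathbb R^2)$ solution of $-\Delta w+w=w^3$, and put $a^*=\|w\|_2^2$. For $a<a^*$, a *ground state* $u_a$ is a minimizer of $\langle u,Hu\rangle-\frac a2\int|u|^4$ subject to $\|u\|_2=1$. It satisfies
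$$Hu_a=\mu_au_a+a|u_a|^2u_a .$$
A *vortex* is an isolated zero of nonzero degree. Set
$$\lambda_0^4=\int Vw^2,\qquad \varepsilon=(a^*-a)^{1/4}/\lambda_0 .$$

### Previous results

Fix $\Lambda,\Omega$ and let $a\nearrow a^*$. We use the following results of Guo–Luo–Yang [GLY] and Guo–Luo–Peng [GLP], recalled in [G, §§1–2].

**(K)** The ground state exists and is unique up to a constant phase. Its modulus has a unique maximum point $x_a$, and $\mu_a\varepsilon^2\to-1$. For suitable $\theta_a$,
$$\varepsilon\sqrt{a^*}\,u_a(\varepsilon x+x_a)\,e^{i\theta_a-i\Omega\varepsilon x\cdot x_a^\perp/2}\to w(x)\quad\text{uniformly on }\mathbb R^2 .$$

Guo [G, Theorems 1.1–1.2] expanded this profile with error $o(\varepsilon^6)$. He proved $x_a=o(\varepsilon^5)$, conjectured $x_a=0$, and showed that $u_a\neq0$ for $|x|\le C(a^*-a)^{-1/12}$. To my knowledge these remain the best results for this trap. The later work [GLL] on anharmonic traps obtains exponents at most $1/20$.

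In the radial harmonic trap there are no zeros at all near $a^*$ [GLY]. The same holds for strongly repulsive condensates rotating slowly in radial traps, by Aftalion–Jerrard–Royo-Letelier [AJR], who pose the non-radial case as an open problem.

### New results

For $a$ near $a^*$, put $h=-1/\mu_a\sim\varepsilon^2$.

**Theorem 1.** Let $0<\Omega<2\Lambda$. For $a$ near $a^*$ we have $x_a=0$. Normalize $u_a(0)>0$. There are Schwartz functions $w_k$, real for even $k$ and imaginary for odd $k$, such that for all $N\ge1$ and $m\ge0$,
$$\sup_x\,\langle x\rangle^m\Big|\varepsilon\sqrt{a^*}\,u_a(\varepsilon x)-w(x)-\sum_{k=2}^N\varepsilon^{2k}w_k(x)\Big|=O(\varepsilon^{2N+2}).$$

**Theorem 2.** There is an absolute constant $c_0>0$ with the following property. For $0<\Omega<2\Lambda$, as $a\nearrow a^*$,
$$u_a(x)=\frac{1+o(1)}{\sqrt{ah}}\;w\Big(\frac x{\sqrt h}\Big)\,\alpha(\sqrt h\,x)\,e^{-\Xi(\sqrt h\,x)/h}\qquad\text{uniformly for }|x|\le c_0h^{-1/2}.$$
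Here $\alpha$ and $\Xi$ do not depend on $a$, $|\alpha-1|\le\frac12$, and $\Xi(X)=\frac16|X|V(X)+O(|X|^4)$. In particular, for an absolute $c>0$ and $a$ near $a^*$,
$$u_a(x)\ne0\quad\text{for }|x|\le c\,(a^*-a)^{-1/4}.$$

The factor $e^{-\Xi/h}$ stops being close to $1$ at $|x|\asymp(a^*-a)^{-1/12}$. This explains why comparison with $w$ gives the exponent in [G].

**Theorem 3.** For each $\Lambda\in(0,1)$ there are $\Omega_0,c,C>0$ such that the following holds for $0<\Omega<\Omega_0$ and all $a$ sufficiently close to $a^*$ (depending on $\Omega$). Put
$$\rho=\Omega^{-1/(1-\Lambda)}(a^*-a)^{-1/4}.$$

1. $u_a$ has no zero in the infinite strip $|x_1|\le c\rho$.
2. The disc $|x|\le C\rho$ contains a set of vortices whose degrees sum to at least $c\,(a^*-a)^{-1/2}$.

**Theorem 4.** Fix $\Lambda\in(0,1)$ and $a\in(-\infty,a^*)\setminus\{0\}$. For all sufficiently small $\Omega>0$, every ground state has positive winding number along some Jordan curve, and hence has a zero. If $a>0$, the number of zeros tends to infinity as $\Omega\to0$.

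Thus the whole-plane theorems of [GLY] and [AJR] fail in every anisotropic harmonic trap. I do not prove that vortices exist when $\Omega_0\le\Omega<2\Lambda$.

The proofs use Mehler's formula and steepest descent. Vortices are found through limits of subharmonic functions, as in the theory of entire functions. Entire functions were used earlier by Aftalion–Blanc–Nier [ABN] to find distant vortices in the lowest-Landau-level model of fast rotation.

**Notation.** The dot product on $\mathbb C^2$ is bilinear, and real parts of matrices are taken entrywise. Put $b=\Omega/2$ and
$$K_0=\operatorname{diag}(1,\Lambda),\qquad K=\operatorname{diag}(k_1,k_2)=(K_0^2-b^2)^{1/2},\qquad E=\begin{pmatrix}0&-ib\\ ib&0\end{pmatrix}.$$
Then $H=(-i\nabla-bx^\perp)^2+|Kx|^2$.

## 2. Symmetry, decay, and proof of Theorem 1

The energy is invariant under $u\mapsto u(-x)$ and $u\mapsto\overline{u(x_1,-x_2)}$. By (K), $|u_a|$ is even, so its unique maximum point is $0$. With $u_a(0)>0$, uniqueness shows that $u_a$ lies in the real vector space $\mathcal S$ of functions fixed by both symmetries.

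Put $v(z)=\sqrt{ah}\,u_a(\sqrt h z)$ and $f=|v|^2v$. Then $v\to w$ uniformly, $\int|v|^2=a$, and
$$-\Delta v+v+ih\Omega\,z^\perp\cdot\nabla v+h^2Vv=f. \tag{1}$$

**Lemma 1.** For $a$ near $a^*$, the zeros of $v$ are isolated. Moreover, with an absolute constant $C$,
$$|v(z)|\le C\min\big(e^{-0.9|z|},\,e^{-hz\cdot Kz/2}\big), \tag{2}$$
$$|f(z)|\le C\exp\big(-\tfrac43|z|-\tfrac34h\,z\cdot Kz\big). \tag{3}$$

*Proof.* There is a fixed closed disc $D$ on which $v\neq0$ and outside which $|v|^2\le0.1$. Outside $D$, Kato's inequality gives
$$(-\Delta+0.9+h^2|Kz|^2)|v|\le0.$$
Both functions in (2) are supersolutions, so comparison gives (2). Their geometric mean gives (3).

The function $v$ is real analytic. Its zero set is therefore a locally finite graph all of whose vertices have even valence [S]. If the graph had an edge, it would contain a Jordan curve or a properly embedded line. One component of the complement of this curve misses $D$. There $|v|$ is subharmonic and vanishes on the boundary and at infinity. So $v=0$ on an open set, which is impossible. ∎

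*Proof of Theorem 1.* Let $\mathbb L\varphi=(1-\Delta)\varphi-w^2(2\varphi+\bar\varphi)$. Its kernel is the real span of $\partial_1w,\partial_2w,iw$ [Kw, W], which meets $\mathcal S$ trivially.

Put $\|\varphi\|_{(m)}=\sup\langle z\rangle^m(|\varphi|+|\nabla\varphi|)$. In this norm $(1-\Delta)^{-1}\mathbb L$ is a compact perturbation of the identity. Hence $\mathbb L$ is invertible on $\mathcal S$, with
$$\|\varphi\|_{(m)}\le C_m\sup\langle z\rangle^m|\mathbb L\varphi| .$$
The inverse preserves Schwartz functions.

Define $W_{-1}=0$, $W_0=w$, and, for $k\ge1$, $W_k\in\mathcal S$ by
$$\mathbb LW_k=-i\Omega z^\perp\cdot\nabla W_{k-1}-VW_{k-2}+\sum_{\substack{j_1+j_2+j_3=k\\0\le j_1,j_2,j_3<k}}W_{j_1}W_{j_2}\overline{W_{j_3}}.$$
Then $W_1=0$, and $i^kW_k$ is real by induction.

Let $r=v-\sum_{k\le N}h^kW_k$. By (2) and interior estimates on balls of radius $\langle z\rangle^{-1}$, each $\|r\|_{(m)}$ is bounded as $h\to0$. Equation (1) gives
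$$\|r\|_{(m)}\le C_m\big(h^{N+1}+h\|r\|_{(m+2)}\big)+o(1)\|r\|_{(m)}.$$
Absorbing the last term and iterating $N+1$ times yields $\|r\|_{(m)}=O(h^{N+1})$. In particular,
$$\|v-w\|_\infty=O(h^2). \tag{4}$$

Since $\mathbb L(w+z\cdot\nabla w)=-2w$ and $\mathbb LW_2=-Vw$, we have
$$2\int wW_2=\int(w+z\cdot\nabla w)Vw=-\lambda_0^4.$$
So $a=\int|v|^2$ has an asymptotic series $a^*-\lambda_0^4h^2+\cdots$ in powers of $h^2$. Inverting it, $h/\varepsilon^2$ has an asymptotic series $1+\cdots$ in powers of $\varepsilon^4$. Substitution in
$$\varepsilon\sqrt{a^*}\,u_a(\varepsilon x)=\sqrt{\frac{a^*\varepsilon^2}{ah}}\;v\Big(\frac{\varepsilon x}{\sqrt h}\Big)$$
finishes the proof. ∎

## 3. Proof of Theorem 2

Let $M(t)$ solve
$$\ddot M-2E\dot M-K^2M=0,\qquad M(0)=0,\quad \dot M(0)=I .$$
It is invertible for $t>0$. Indeed, if a vector solution $\gamma$ vanishes at $0$ and $t$, pairing the equation with $\bar\gamma$ and taking real parts gives $\int_0^t(|\dot\gamma|^2+|K\gamma|^2)=0$.

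Put $Z=\dot MM^{-1}-E$ and $\tilde Z(t)=\overline{Z(\bar t)}$. The matrix $M$ is Hermitian for real $t$ (see (10) below), $Z$ is symmetric, and
$$\dot Z=K_0^2-Z^2-ZE+EZ=-M^{-T}M^{-1}. \tag{5}$$
The last equality is conservation of energy. The classical Mehler formula (see [H1]) gives the kernel
$$e^{-tH/2}(x,y)=\frac{\exp\big(-\frac12x\cdot Zx+y\cdot M^{-1}x-\frac12y\cdot\tilde Zy\big)}{2\pi\sqrt{\det M}} . \tag{6}$$
It can be checked by substitution using (5). We also use the diamagnetic inequality
$$|e^{-tH/2}\varphi|\le e^{-t(-\Delta+|Kx|^2)/2}|\varphi|\le e^{t\Delta/2}|\varphi|. \tag{7}$$

Apply $(1+hH)^{-1}=\frac1{2h}\int_0^\infty e^{-t/(2h)}e^{-tH/2}dt$ to (1). In the variable $X=hz=\sqrt h\,x$, this gives
$$v(X/h)=\frac1{4\pi}\int_0^\infty e^{-\Psi(t,X)/h}\,\frac{A(t,X)}{\sqrt{\det M(t)}}\,dt, \tag{8}$$
where
$$\Psi=\tfrac12(t+X\cdot ZX),\qquad p=M^{-1}X,\qquad A=\int e^{p\cdot y-hy\cdot\tilde Zy/2}f(y)\,dy .$$

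By (5), $\partial_t\Psi=\frac12(1-p\cdot p)$. The angular mean of $e^{p\cdot y}$ depends on $p$ only through $p\cdot p$. Hence at every complex critical point of $\Psi$ with $|p|<2$,
$$\int e^{p\cdot y}w^3dy=\int e^{y_1}w^3dy=:c_w>0. \tag{9}$$

**Lemma 2 (steepest descent).** Let $\psi_0$ be holomorphic on a neighbourhood $O$ of a compact interval $\mathcal I$. Suppose it is real on $\mathcal I$ and attains its minimum over $\mathcal I$ only at an interior point $s_0$, with $\psi_0''(s_0)>0$. If $\psi$ is holomorphic and uniformly close enough to $\psi_0$ on $O$, then it has a unique critical point $s_c$ near $s_0$, and
$$\int_{\mathcal I}e^{-\lambda\psi}B\,ds=\sqrt{\frac{2\pi}{\lambda\psi''(s_c)}}\;e^{-\lambda\psi(s_c)}\Big(B(s_c)+O\big(\lambda^{-1}\sup_O|B|\big)\Big).$$
This is uniform in $\psi$, in holomorphic $B$, and in $\lambda\ge1$.

*Proof.* Rouché's theorem gives $s_c$. Translate $\mathcal I$ by $s_c-s_0$ and join the endpoints by short segments. On the new contour, $\operatorname{Re}(\psi(s)-\psi(s_c))\ge c|s-s_c|^2$, so Laplace's method applies. ∎

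*Proof of Theorem 2.* Let $|X|\le c_0$ and $\lambda=|z|=|X|/h\ge1$. Substitute $t=|X|s$ in (8), and take $\mathcal I=[2/3,3/2]$.

For $0\le k\le2$, (2) gives $|f(y)|\le Ce^{-ky\cdot z/|z|}$. By (7), the integrand in $s$ is at most
$$C\lambda\exp\big(-\lambda(s/2+k-k^2s/2)\big).$$
Choosing $k=\min(2,1/s)$ shows that $s\notin\mathcal I$ contributes $O(\lambda e^{-13\lambda/12})$.

For small complex $t$, uniformly in $0<b<\Lambda<1$,
$$M=tI+O(t^2),\qquad Z=t^{-1}I+\tfrac t3K_0^2+O(t^2).$$
On a thin complex neighbourhood of $\mathcal I$ we therefore have
$$\psi(s):=\frac{\Psi(|X|s,X)}{|X|}=\frac{s+s^{-1}}2+\frac s6V(X)+O(|X|^3).$$
For small $c_0$ we also have $|p|\le1.6$, $\operatorname{Re}\tilde Z\ge0$ and $h\tilde Z=O(1/\lambda)$ there. By (2) and (4), $|f-w^3|\le Ch^2e^{-1.8|y|}$. Since $h\le1/\lambda$, it follows that
$$A=\int e^{p\cdot y}w^3dy+O(1/\lambda).$$

Lemma 2 and (9) now give, for an absolute small $c_0$,
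$$v(z)=\frac{c_w}{\sqrt{8\pi\lambda}}\,\alpha(X)\,e^{-\lambda-\Xi(X)/h}\big(1+O(1/\lambda)\big),$$
where
$$\alpha=\frac{|X|}{\sqrt{\psi''(s_c)\det M(|X|s_c)}}=1+O(|X|),\qquad \Xi=|X|\big(\psi(s_c)-1\big)=\tfrac16|X|V(X)+O(|X|^4).$$
The contribution of $s\notin\mathcal I$ is absorbed because $\psi(s_c)=1+O(c_0^2)$.

The same calculation for $w=(1-\Delta)^{-1}w^3$ gives this formula with $\alpha=1$ and $\Xi=0$. Hence $v/(w\alpha e^{-\Xi/h})=1+O(1/|z|)$ for large $|z|\le c_0/h$. On bounded sets of $z$ the ratio tends to $1$ by (4). So it tends to $1$ uniformly. ∎

## 4. The far field for slow rotation

From now on $\Lambda$ is fixed, and constants may depend on it. We choose a small $\eta>0$, then a large $t_0$, and then take $b$ small.

Let $\omega_1>\omega_2$ be the positive roots of $(s^2-k_1^2)(s^2-k_2^2)=4b^2s^2$. Inverting the Laplace transform $(s^2-2sE-K^2)^{-1}$ of $M$ gives
$$M(t)=Tme^{t\omega}T^*-\bar Tme^{-t\omega}T^{T},\qquad T=\begin{pmatrix}1&i\beta_2\\ i\beta_1&1\end{pmatrix}. \tag{10}$$
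Here $\omega=\operatorname{diag}(\omega_1,\omega_2)$, $m=\operatorname{diag}(m_1,m_2)$, and
$$\beta_1=\frac{2b\omega_1}{\omega_1^2-k_2^2},\quad \beta_2=\frac{2b\omega_2}{k_1^2-\omega_2^2},\quad m_1=\frac{\omega_1^2-k_2^2}{2\omega_1(\omega_1^2-\omega_2^2)},\quad m_2=\frac{k_1^2-\omega_2^2}{2\omega_2(\omega_1^2-\omega_2^2)}.$$
As $b\to0$ we have $\omega=K_0+O(b^2)$, $m_j\asymp1$, $\beta_j\asymp b$, and $d:=\det T\to1$.

For $\operatorname{Re}t\ge t_0$, (10) gives
$$\Gamma(t):=M(t)^{-1}Tme^{t\omega}=I+O(b+e^{-2\omega_2\operatorname{Re}t}),\qquad Z(t)=Z_\infty+O(e^{-2\omega_2\operatorname{Re}t}),$$
where $Z_\infty=T\omega T^{-1}-E=K_0+O(b)$. We may thus assume that $\|\Gamma-I\|\le\eta$ and $\frac12\operatorname{Re}\tilde Z+\frac34K\ge\frac65K_0$ there. Then (3) implies
$$|A|\le Ce^{\mathcal N(\operatorname{Re}p)/h},\qquad \mathcal N(r):=\max_{Y\in\mathbb R^2}\big(r\cdot Y-\tfrac54|Y|-\tfrac65Y\cdot K_0Y\big)\le\tfrac5{24}\,r\cdot K_0^{-1}r. \tag{11}$$

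Given a large $\tau$, substitute
$$X=Tme^{\tau\omega}\xi,\qquad t=\tau+s,\qquad\text{so that}\quad p=\Gamma(\tau+s)e^{-s\omega}\xi .$$
Splitting (8) at $t_0$ and using (5), we obtain
$$v(X/h)\,e^{X\cdot Z_\infty X/(2h)}=g(X)+\kappa\,G(\xi),\qquad \kappa=\frac{e^{-\tau/(2h)-\tau\operatorname{tr}\omega/2}}{4\pi\sqrt{dm_1m_2}}\ge e^{-C\tau/h}. \tag{12}$$
Here $g$ is the contribution of $t\le t_0$, and $G$ is the entire function
$$G(\xi)=\int_{t_0-\tau}^\infty e^{-\psi/h}B\,ds,\qquad \psi=\frac s2+\frac12\int_s^\infty p\cdot p\,ds',\qquad B=e^{-s\operatorname{tr}\omega/2}\sqrt{\det\Gamma}\,A .$$

To bound $g$, define $\vartheta$ by $\coth\vartheta=3/2$. The oscillator semigroup in (7) maps $e^{-\frac34x\cdot Kx}$ to a function bounded by $\exp(-\frac12\sum_j k_j\coth(k_jt+\vartheta)x_j^2)$. Since $Z_\infty-K=O(b)$, this gives
$$|g(X)|\le Ce^{-c|X|^2/h}\qquad(X\in\mathbb R^2). \tag{13}$$

Call $\xi$ *$L$-admissible* if $L^{-1}\le|\xi|\le L$ and
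$$|\operatorname{Im}e^{-s\omega}\xi|\le\eta\,|e^{-s\omega}\xi|\qquad\text{for }t_0-\tau\le s\le-L.$$
Since $\omega_1-\omega_2\ge c$, every compact subset of
$$\mathcal D=\{\xi\in\mathbb C^2:\ \xi_1\ne0,\ |\arg\xi_1|<\eta/2\}$$
consists of $L$-admissible points, with $L$ independent of $b$ and $\tau$.

**Lemma 3.** If $\xi$ is $L$-admissible and $s\ge t_0-\tau$, then
$$\operatorname{Re}\psi-\mathcal N(\operatorname{Re}p)\ge s/2+c_Le^{-\Lambda s}-C_L.$$

*Proof.* For $s\ge-L$, use $|p|\le C_Le^{-\omega_2s}$. For $s\le-L$, put $r=\operatorname{Re}e^{-s\omega}\xi$, so that $p=r+O(\eta|r|)$. Integrating $p\cdot p$ and using (11), the left side is at least
$$s/2+\big(\tfrac14-\tfrac5{24}-C\eta\big)\,r\cdot K_0^{-1}r-C_L .$$
Here $C$ depends only on $\Lambda$. We fix $\eta$ so that the coefficient is positive. Finally, $|r|^2\ge c_Le^{-2\omega_2s}\ge c_Le^{-\Lambda s}$. ∎

Both parts of Theorem 3 are proved by contradiction. If either fails, it fails along a sequence $b_n\to0$ with constants $c=1/n$ and $C=n$. We may take $a_n$ as close to $a^*$ as we like. So we may assume that Lemma 1 and the nonvanishing in Theorem 2 hold for every $n$, and that
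$$h_n\to0,\qquad h_n/\varepsilon_n^2\to1,\qquad v_n\to w\ \text{ uniformly}.$$
We often omit the index $n$. If $\tau_n\to\infty$, then $\psi$ converges locally uniformly to
$$\psi_0(s,\xi)=\frac s2+\frac{\xi_1^2e^{-2s}}4+\frac{\xi_2^2e^{-2\Lambda s}}{4\Lambda}.$$

**Lemma 4.** Let $\tau_n\to\infty$, fix $L$, and let $\xi^0$ be a real unit vector. For $\xi$ near $\xi^0$, let $\phi(\xi)$ be the value of $\psi_0(\cdot,\xi)$ at its critical point near $0$. Then
$$h_n\log|G_n(\xi)|+\operatorname{Re}\phi(\xi)\to0$$
uniformly over the $L$-admissible points of a fixed complex neighbourhood of $\xi^0$.

*Proof.* For $r=e^{-sK_0}\xi^0$ we have
$$\frac d{ds}\big(\psi_0(s,\xi^0)-\mathcal N(r)\big)=\tfrac12(1-|r|^2)+r\cdot K_0Y,$$
where $Y=\nabla\mathcal N(r)$ is the maximizer in (11). If $|r|\le5/4$, then $Y=0$. Otherwise $r=\frac54Y/|Y|+\frac{12}5K_0Y$, so
$$r\cdot K_0Y\le\tfrac5{12}\big(|r|^2-\tfrac{25}{16}\big)<\tfrac12(|r|^2-1).$$
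Thus the derivative has the sign of $s$.

Together with Lemma 3, this shows that $|s|\ge1/10$ contributes at most $Ce^{-(\phi(\xi^0)+c)/h}$ to $G_n(\xi)$, for $\xi$ near $\xi^0$ and large $n$. On a thin complex neighbourhood of $[-1/10,1/10]$ we have $|p|<5/4$, so $B$ is bounded. At the critical point of $\psi$ we have $A\to c_w$, by (9) and dominated convergence. Lemma 2 finishes the proof. ∎

## 5. Proof of Theorem 3(1)

Suppose $v_n(X^n/h_n)=0$ with $X_1^n=o(b_n^{-1/(1-\Lambda)})$. By Theorem 2, $|X^n|\ge c_0$. After passing to a subsequence, there are two cases.

**Case 1: $|X^n|\to\infty$.** Choose $\tau_n$ so that $|\xi^n|=1$. Then $\tau_n\to\infty$ and $\tau_n=O(\log|X^n|)$. With $t=\tau+s$,
$$e^{-s\omega}\xi=\frac1d\Big(\frac{X_1-i\beta_2X_2}{m_1e^{t\omega_1}},\ \frac{X_2-i\beta_1X_1}{m_2e^{t\omega_2}}\Big). \tag{14}$$
For $t\ge0$, the imaginary part of the first component is $O(b)$ times the real part of the second. Also $e^{-\tau\omega_1}|X_1|\le C$, so
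$$|\operatorname{Im}\xi_2|\le Cb\,|X_1|^{1-\omega_2/\omega_1}\to0 .$$
Since $|e^{-s\omega}\xi|\ge e^{-s\omega_2}$ for $s\le0$, the points $\xi^n$ are eventually $1$-admissible. A subsequence converges to a real unit vector.

Lemma 4 gives $|\kappa G_n(\xi^n)|\ge e^{-C\tau_n/h_n}$. By (13), this exceeds $|g(X^n)|$ for large $n$, contradicting (12).

**Case 2: $X^n\to X\neq0$.** Let $\mathcal A_t(X,Y)$ be the minimum of $\frac12\int_0^t(|\dot\gamma|^2+V(\gamma))$ over paths from $Y$ to $X$. Put
$$S(X)=\inf_{t>0}\big(t/2+\mathcal A_t(X,0)\big).$$
At $b=0$ we have $\Psi=t/2+\mathcal A_t(X,0)$ and $p=K_0(\sinh tK_0)^{-1}X$. Since $|p|$ has negative derivative and decreases from $\infty$ to $0$, $\Psi$ has a unique nondegenerate minimum. By Lemma 2 and (9), a short interval $\mathcal I$ around it contributes to (8) a term of modulus $e^{-(S(X)+o(1))/h}$.

By (3) and (7), the rest of (8) is at most
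$$Ch^{-2}\int_{t\notin\mathcal I}\int t^{-1}e^{-(1-o(1))\mathcal E/h}\,dY\,dt,\qquad \mathcal E=\tfrac t2+\mathcal A_t(X^n,Y)+\tfrac43|Y|+\tfrac34Y\cdot K_0Y .$$
The inequality $k\coth kt\le t^{-1}+k$ gives $S(Y)\le|Y|+\frac12Y\cdot K_0Y$. Concatenating paths, we get
$$\mathcal E\ge S(X^n)+|Y|/3.$$
Also
$$\mathcal E\ge t/2+|X^n-Y|^2/(2t)+|Y|.$$

So $\mathcal E$ can approach $S(X)$ only if $Y\to0$ and $t$ tends to the minimum point of $\Psi$. Hence $\mathcal E\ge S(X)+c$ for $t\notin\mathcal I$ and large $n$. The second inequality also bounds $\iint t^{-1}e^{-\mathcal E}$. The rest of (8) is therefore exponentially smaller than the main term, which is again a contradiction. ∎

## 6. Proof of Theorem 3(2)

Now choose $\tau$ and $R$ by
$$\beta_1m_1e^{\tau\omega_1}=m_2e^{\tau\omega_2},\qquad R=dm_1e^{\tau\omega_1}\asymp b^{-1/(1-\Lambda)}. \tag{15}$$
Write $X=R(q_1,\beta_1q_2)$. By (14),
$$\xi=(q_1-i\beta_1\beta_2q_2,\ q_2-iq_1)\longrightarrow(q_1,\ q_2-iq_1). \tag{16}$$
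It suffices to find a fixed Jordan curve in the real $q$-plane on which a subsequence of $v_n$ has winding number at least $c/h_n$. We shall use the map
$$\zeta(q)=(q_2-iq_1)\,q_1^{-\Lambda}. \tag{17}$$
It is a real-analytic diffeomorphism from $\{q_1>0\}$ onto $\{\operatorname{Im}\zeta<0\}$, with Jacobian $(1-\Lambda)q_1^{-2\Lambda}>0$.

We need the following facts [H2, §3.2]. Let $U_n$ be subharmonic and locally uniformly bounded above on a domain. Then either $U_n\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic $U$. In the latter case it also converges in $W^{1,1}_{\rm loc}$, and $\limsup U_n(\xi^n)\le U(\xi)$ whenever $\xi^n\to\xi$.

By Lemma 3, the functions $U_n=h_n\log|G_n|$ are locally uniformly bounded above on $\mathcal D$. By Lemma 4, they converge near $(1,0)$. So we may assume $U_n\to U$ in $L^1_{\rm loc}(\mathcal D)$.

### Step 1. The limit reduces to one complex variable

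We claim that
$$U(\xi)=F(\xi_2\xi_1^{-\Lambda})-\tfrac12\log|\xi_1| \tag{18}$$
for a subharmonic function $F$ on $\mathbb C$.

Applying $1+hH$ to the part $t\ge t_0$ of (8) leaves only the boundary term at $t_0$. We have $Z_\infty+E=T\omega T^{-1}$, and $Z_\infty$ is a stationary solution of the Riccati equation in (5). Therefore
$$\big(-h^2\Delta_X+2h\,\omega\xi\cdot\partial_\xi+1+h\operatorname{tr}\omega\big)G=2h\,e^{-\psi/h}B\big|_{s=t_0-\tau}. \tag{19}$$
In the variables $\xi$, the operator $\Delta_X$ has constant coefficients tending to $0$. By Lemma 3, on compact subsets of $\mathcal D$ the right side is $O(e^{-j/h})$ for every fixed $j$.

We now argue as in the theory of viscosity solutions. Suppose $\varphi$ is smooth and real, and $U-\varphi$ has a local maximum at $\xi^0$. Adding $|\xi-\xi^0|^2$ to $\varphi$, we may assume the maximum is strict. The facts above and the sub-mean-value inequality give local maximum points $\xi^n\to\xi^0$ of $U_n-\varphi$, with $U_n(\xi^n)\to U(\xi^0)>-\infty$.

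Put $\ell=2\partial_\xi\varphi(\xi^0)$. Locally uniformly in $\chi\in\mathbb C^2$,
$$\big|G_n(\xi^n+h\chi)/G_n(\xi^n)\big|\le e^{\operatorname{Re}(\ell\cdot\chi)+o(1)}.$$
By the theorems of Montel and Liouville, these ratios converge to $e^{\ell\cdot\chi}$. Dividing (19) by $G_n(\xi^n)$ gives
$$2K_0\xi^0\cdot\ell+1=0.$$

Use the coordinates $\xi=(e^\sigma,e^{\Lambda\sigma}\zeta)$ and put $\tilde U=U+\frac12\operatorname{Re}\sigma$. We have shown that every smooth function touching $\tilde U$ from above has zero $\sigma$-gradient at the contact point.

On a closed ball in the domain, form the sup-convolutions
$$\tilde U^\delta(P)=\max_{P'}\big(\tilde U(P')-|P-P'|^2/\delta\big).$$
They are Lipschitz and decrease to $\tilde U$ as $\delta\to0$. For $P$ in a smaller ball and small $\delta$, the maximizers are interior. Where the gradient of $\tilde U^\delta$ exists, it equals the gradient of a paraboloid touching $\tilde U$ from above. So $\tilde U^\delta$ is independent of $\sigma$ on the smaller ball, and hence so is $\tilde U$. This proves (18).

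### Step 2. $F$ is not harmonic in the lower half-plane

Near $0$, Lemma 4 gives $F=-\operatorname{Re}\phi$, where $\phi(\zeta)=\psi_0(s(\zeta),(1,\zeta))$ and
$$e^{-2s}+\zeta^2e^{-2\Lambda s}=1,\qquad s(0)=0. \tag{20}$$
Since $\zeta\phi'=\zeta^2e^{-2\Lambda s}/(2\Lambda)$, we have
$$s=2\phi-\tfrac12-(1-\Lambda)\zeta\phi'.$$

Suppose $F$ were harmonic in the lower half-plane. Then $\phi$, and hence $s$, would extend holomorphically to that half-plane.

For real $\zeta$, equation (20) has a unique real solution. It is even, and by the implicit function theorem it is holomorphic near $\mathbb R$. By the identity theorem it agrees with the extension. Evenness then extends $s$ to an entire solution of (20).

The nonconstant entire function $e^{-2s}$ omits $0$ and, by (20), takes the value $1$ only at $\zeta=0$. This contradicts Picard's great theorem.

### Step 3. The remainder is negligible at complex points

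Put $Y=X/R$ and $\hbar=h/R^2$, and regard $v$ and $g$ as functions of $Y$. Fix a compact annulus in $\mathbb R^2\setminus\{0\}$. We claim that $v$ and $g$ extend holomorphically to a complex neighbourhood of it, independent of $n$, on which
$$|g|\le e^{-c/\hbar}. \tag{21}$$

We use the standard device of adding a real variable $\varsigma$. By (1), the function $\tilde v=(R/h)\,v\,e^{i\varsigma/\hbar}$ satisfies
$$\mathcal P\tilde v:=-\Delta_Y\tilde v+2b\,Y^\perp\cdot\nabla_Y\partial_\varsigma\tilde v-(V(Y)+R^{-2})\partial_\varsigma^2\tilde v=|\tilde v|^2\tilde v .$$
The operator $\mathcal P$ has real coefficients and symbol $|k-blY^\perp|^2+(|KY|^2+R^{-2})l^2$. It is therefore uniformly elliptic over a slightly larger annulus. There $|\tilde v|\le C\hbar^{-1}e^{-c/\hbar}$ by (2). Interior estimates give $\tilde v\to0$ in $C^{2,1/2}$, uniformly on balls of a fixed small radius.

Uniform analyticity now follows from Angenent's parameter trick [A]. On such a ball, take a cutoff $\chi$ equal to $1$ at the centre. For small $e\in\mathbb R^2$, the vector
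$$\mathbf v_e=(\operatorname{Re}\tilde v,\operatorname{Im}\tilde v)(Y+\chi e,\varsigma)$$
solves $\mathcal P_e\mathbf v_e=(\mathbf v_e\cdot\mathbf v_e)\mathbf v_e$, with boundary values independent of $e$. The coefficients of $\mathcal P_e$ are holomorphic in $e$, and $\mathcal P_0=\mathcal P$.

By Schauder theory and a Neumann series, the Dirichlet problem for $\mathcal P_e$ is uniformly invertible for complex $|e|<\delta$. The contraction principle gives a unique small solution of the nonlinear problem, holomorphic in $e$. For real $e$ it equals $\mathbf v_e$. Evaluating at the centre extends $v$ to a fixed complex neighbourhood of the annulus, with $|v|\le1$.

On this neighbourhood $|p|\le CRe^{-\omega_2t}$ for $t\ge t_0$. So (11) and (12) give $|g|\le e^{C/\hbar}$. At real points, (13) gives $|g|\le Ce^{-c/\hbar}$. The two-constants theorem, applied to half-discs in complexified real lines, proves (21) on a smaller fixed neighbourhood.

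Since $R^2/\tau\to\infty$, it follows that $h\log|g/\kappa|\to-\infty$ uniformly there. Put $\hat G_n=G_n+g/\kappa$, as a function of $q$. Then $h\log|\hat G_n|-U_n\to0$ in measure. By (16), (18) and subharmonic compactness,
$$h\log|\hat G_n(q)|\longrightarrow F(\zeta(q))-\tfrac12\log|q_1| \tag{22}$$
in $W^{1,1}_{\rm loc}$, on a complex neighbourhood of any compact subset of $\{q\in\mathbb R^2:q_1>0\}$.

### Step 4. Counting vortices

By Step 2, there is a closed disc $\{|\zeta-\zeta_0|\le r_0\}$ in the lower half-plane such that the measure $\frac1{2\pi}\Delta F$ gives mass $c_1>0$ to $\{|\zeta-\zeta_0|<r_0/2\}$.

Define $q(r,\theta)$ by $\zeta(q)=\zeta_0+re^{i\theta}$. This map extends to a local biholomorphism for $|r-r_0|<\delta$ and $|\operatorname{Im}\theta|<\delta$, periodic in $\theta$. For small $\delta$, (22) holds in these coordinates.

By the trace theorem, the convergence holds in $L^1_{\rm loc}$ on the hypersurface $\operatorname{Im}r=0$. Along a subsequence, it therefore holds in $L^1_{\rm loc}$ in the complex variable $\theta$ for almost every real $r$. By Lemma 1, we can fix such an $r>r_0/2$ for which no $v_n$ vanishes on the real curve $q(r,\cdot)$.

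For small real $\sigma$, put
$$J_n(\sigma)=\frac{h_n}{2\pi}\int_0^{2\pi}\log\big|\hat G_n(q(r,\theta-i\sigma))\big|\,d\theta .$$
By Jensen's formula on an annulus, $J_n$ is convex and $J_n'(0)=h_n\deg_n$, where $\deg_n$ is the winding number of $\hat G_n$ along the real curve. By (12), this is also the winding number of $v_n$.

The convex functions $J_n$ converge in $L^1_{\rm loc}$, hence locally uniformly, to
$$J(\sigma)=\frac1{2\pi}\int_0^{2\pi}F(\zeta_0+re^{\sigma+i\theta})\,d\theta+\text{const}.$$
The term $\log|q_1|$ contributes only a constant, because $\log q_1$ is holomorphic and periodic in $\theta$. By convexity and Jensen's formula for $F$,
$$\liminf h_n\deg_n\ge J'(0-)\ge c_1 .$$

The curve is positively oriented and encloses a region where $|X|\le CR$, that is, $|x|\le C\rho$. The zeros inside it are isolated, and their degrees sum to $\deg_n\ge c\,(a^*-a_n)^{-1/2}$. This contradicts the choice of the sequence and proves Theorem 3. ∎

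## 7. Proof of Theorem 4

Fix $a$, let $b_n\to0$, and let $u_n$ be ground states with multipliers $\mu_n$. Put $f_n=a|u_n|^2u_n$.

The diamagnetic inequality and the Gagliardo–Nirenberg inequality $\|u\|_4^4\le\frac2{a^*}\|\nabla|u|\|_2^2\|u\|_2^2$ bound $\|\nabla u_n\|_2+\|xu_n\|_2$. Along a subsequence, and after adjusting phases, $u_n$ converges in $L^2\cap L^4$ to a positive ground state $u_0$ for $\Omega=0$, and $\mu_n\to\mu_0$.

Kato's inequality and comparison with Gaussians outside a large disc give
$$|u_n|\le Ce^{-\frac25x\cdot K_0x},\qquad u_0\ge c_\theta e^{-\theta x\cdot K_0x/2}\quad\text{for every }\theta>1. \tag{23}$$
So $f_n$ satisfies (3) with $h=1$. Consequently (11), Lemma 3 and the proof of (13) apply with $h=1$.

Put $f_0=au_0^3$ and $\nu=(1+\Lambda-\mu_0)/2$. Define the Bargmann transform
$$\mathcal B\varphi(p)=e^{-p\cdot K_0^{-1}p/4}\int e^{p\cdot y-y\cdot K_0y/2}\varphi(y)\,dy .$$
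With $\tau$ and $R$ as in (15), Duhamel's formula reads
$$u_n=e^{-\tau(H-\mu_n)/2}u_n+\frac12\int_0^\tau e^{-t(H-\mu_n)/2}f_n\,dt .$$
Evaluate it at $x=R(q_1,\beta_1q_2)$, insert (6), and multiply by the nowhere vanishing factor
$$2\pi\sqrt{dm_1m_2}\;e^{\tau(\operatorname{tr}\omega-\mu_n)/2+x\cdot Z_\infty x/2}.$$

The times $t\le t_0$ contribute $O(e^{C\tau-cR^2})\to0$. For the remaining times, Lemma 3 justifies dominated convergence. Locally uniformly on $\{q_1>0\}$, the product therefore converges to $\mathcal G(q_1,q_2-iq_1)$, where
$$\mathcal G(\xi)=\mathcal Bu_0(\xi)+\frac12\int_{-\infty}^0e^{-\nu s}\,\mathcal Bf_0(e^{-sK_0}\xi)\,ds .$$

By (23), $|\mathcal Bf_0(p)|\le Ce^{-c|\operatorname{Re}p|^2+C|\operatorname{Im}p|^2}$. Hence $\mathcal G$ is continuous on $\mathbb R^2\setminus\{0\}$, and $\mathcal F(\zeta)=\mathcal G(1,\zeta)$ is entire of order at most $2/(1-\Lambda)$.

The equation for $u_0$ transforms into
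$$2(K_0p\cdot\partial_p+\nu)\,\mathcal Bu_0=\mathcal Bf_0 .$$
Setting $p=0$ shows that $\nu$ is nonzero and has the sign of $a$. Integrating along $p=e^{-sK_0}\xi$ gives
$$\mathcal G(\xi)=\lim_{s\to-\infty}e^{-\nu s}\mathcal Bu_0(e^{-sK_0}\xi),\qquad\text{and so}\qquad \mathcal G(e^{\sigma K_0}\xi)=e^{-\nu\sigma}\mathcal G(\xi)\quad(\sigma\in\mathbb R). \tag{24}$$

By (23) with $\theta$ close to $1$, we have $|\mathcal Bf_0|/\mathcal Bu_0\le Ce^{-c|p|^2}$ for real $p$. So for real $\xi\ne0$, the positive function under the limit in (24) has an integrable logarithmic derivative. Thus $\mathcal G>0$ on $\mathbb R^2\setminus\{0\}$. In particular $\mathcal F>0$ on $\mathbb R$, and by (24),
$$\mathcal F(\zeta)\sim\mathcal G(0,1)\,\zeta^{-\nu/\Lambda}\qquad(\zeta\to+\infty).$$

If $\mathcal F$ has exactly $N<\infty$ zeros, Hadamard's factorization theorem and this asymptotic formula force $N=-\nu/\Lambda$. So $\mathcal F$ has at least one zero, and infinitely many if $a>0$. Its zeros are non-real and come in conjugate pairs.

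Finally, $\mathcal G(q_1,q_2-iq_1)=q_1^{-\nu}\mathcal F(\zeta(q))$. By (17), each zero of $\mathcal F$ in the lower half-plane gives an isolated zero of positive degree of this limit. For large $n$, $u_n$ has the same winding number on a small curve around the corresponding point. This applies simultaneously to any finite number of these zeros. Since the sequence $b_n$ was arbitrary, the theorem follows. ∎

## References

[ABN] A. Aftalion, X. Blanc, F. Nier, *Lowest Landau level functional and Bargmann spaces for Bose–Einstein condensates*, J. Funct. Anal. 241 (2006).

[AJR] A. Aftalion, R. L. Jerrard, J. Royo-Letelier, *Non-existence of vortices in the small density region of a condensate*, J. Funct. Anal. 260 (2011), 2387–2406.

[A] S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh A 115 (1990).

[G] Y. Guo, *The nonexistence of vortices for rotating Bose–Einstein condensates in non-radially symmetric traps*, arXiv:2010.05592.

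[GLL] Y. Guo, Y. Li, Y. Luo, *Ground states of attractive Bose gases in rotating anharmonic traps*, arXiv:2210.08512.

[GLP] Y. Guo, Y. Luo, S. Peng, *Local uniqueness of ground states for rotating Bose–Einstein condensates with attractive interactions*, Calc. Var. PDE 60 (2021), no. 237.

[GLY] Y. Guo, Y. Luo, W. Yang, *The nonexistence of vortices for rotating Bose–Einstein condensates with attractive interactions*, Arch. Ration. Mech. Anal. 238 (2020), 1231–1281.

[H1] L. Hörmander, *Symplectic classification of quadratic forms, and general Mehler formulas*, Math. Z. 219 (1995).

[H2] L. Hörmander, *Notions of Convexity*, Birkhäuser, 1994.

[Kw] M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Ration. Mech. Anal. 105 (1989), 243–266.

[S] D. Sullivan, *Combinatorial invariants of analytic spaces*, Lecture Notes in Math. 192, Springer, 1971.

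[W] M. I. Weinstein, *Modulational stability of ground states of nonlinear Schrödinger equations*, SIAM J. Math. Anal. 16 (1985).
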